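\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[vmargin=1in, hmargin=1.4in]{geometry}

\newcommand{\demph}{\textbf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\CHaus}{\mathsf{CHaus}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hTo}{\widehat{T^\circ}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\title{Pushforward monads and the Hilbert cube}
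\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pushing a monad $T$ forward along $\FinSet\hookrightarrow\Set$ gives a monad whose algebras are compact Hausdorff spaces. We prove a dichotomy for these spaces. Either every continuum is a retract of a component of some algebra, or all components of all algebras have trivial shape and the metrisable locally connected ones are absolute retracts. The second case occurs exactly when $T$ has a Taylor operation. We then prove a Curtis--Schori--West theorem for monads: if $T$ has a difference operation, then in the free algebra on a Peano continuum the component of the generators is a point or a Hilbert cube. This contains the classical theorems on hyperspaces and superextensions, and covers every locally finite variety that is congruence modular or congruence meet-semidistributive. For the Menger curve the same conclusion holds iff $T$ has a Taylor operation, while for the circle a Taylor operation is not enough.
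\end{abstract}

\section*{Introduction}

Codensity can turn finite combinatorics into topology. By theorems of Kennison and Gildenhuys~\cite{KG} and Manes~\cite{Manes}, the algebras of the codensity monad of $i\colon\FinSet\hookrightarrow\Set$ are the compact Hausdorff spaces. Do\~na Mateo~\cite{DM} placed this in a family: each monad $T$ on $\FinSet$ has a pushforward $i_\#T$ on $\Set$, and each $i_\#T$-algebra has an underlying compact Hausdorff space. Among his computations, the finite powerset monad yields the theory of continuous lattices. In this paper we ask, for an arbitrary $T$, what kind of spaces the construction produces, and how this can be read from the finite data.

A natural test object is the free $i_\#T$-algebra $FX$ on a continuum $X$, or rather its component $F^\circ X$ containing the generators. For the identity monad this is just $X$. For three other monads it is a classical space, and is known to be homeomorphic to the Hilbert cube $Q$ whenever $X$ is a nondegenerate Peano continuum:
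\begin{itemize}
\item For the powerset monad, $F^\circ X$ is the hyperspace of nonempty closed subsets of $X$. Wojdys\l awski~\cite{Woj} proved that it is an absolute retract. That it is a Hilbert cube is the theorem of Curtis, Schori and West~\cite{SW,CS}.
\item For the monad of median algebras, $F^\circ X$ is the superextension of $X$, and the result is due to van Mill~\cite{vM80}.
\item For the monad of distributive lattices, $F^\circ X$ is the space of inclusion hyperspaces of $X$, and the result is due to Moiseev~\cite{Moiseev}.
\end{itemize}

We show that these are instances of one theorem about monads on finite sets, whose hypotheses concern maps out of the affine part $T^\circ$ of $T$. We call $T$ \emph{Taylor} if there is no monad map from $T^\circ$ to the identity monad, and \emph{orderable} if there is one to the monad of distributive lattices. The first condition comes from Taylor's study of homotopy groups of topological algebras~\cite{Taylor}. Larose and Z\'adori~\cite{LZ} and Meyer~\cite{Meyer} showed that it forces compatible finite connected posets and simplicial complexes to be homotopically trivial, and their result is one of our ingredients. On the topological side, absolute retract theorems are known for monads on $\CHaus$ that resemble the superextension~\cite{Radul11,Karch}, and Banakh and Hryniv~\cite{BH} have studied neighbourhood retract properties of non-compact free topological algebras.

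In Section~\ref{sec:alg}, we describe $i_\#T$-algebras as topological algebras and construct $FX$. We have no explicit model of this space in general, so its local structure has to be extracted from its universal property.

In Section~\ref{sec:AR}, we prove the dichotomy for components of algebras, which extends Wojdys\l awski's theorem to exactly the Taylor monads. The dividing line is the same as in the dichotomy theorem for constraint satisfaction problems.

Section~\ref{sec:Q} is about homeomorphism types. Its main theorem assumes a \emph{difference operation} (Definition~\ref{def:diff}), which exists as soon as the variety of $T$ is congruence modular or congruence meet-semidistributive. For instance, any semilattice, majority or group operation in $T$ provides one. The following statement collects our results.

\begin{theorem*}
Let $T$ be a monad on $\FinSet$, and $X$ a nondegenerate Peano continuum.
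\begin{enumerate}[(i)]
\item $T$ is Taylor iff every component of every $i_\#T$-algebra has trivial shape, iff every such component that is a Peano continuum is an absolute retract.
\item If $T$ is not Taylor, then $F^\circ X$ retracts onto $X$. If $T$ is not orderable, then $F^\circ X$ is a point. In all other cases $F^\circ X$ is a nondegenerate absolute retract.
\item If $X$ is the Menger curve, then $F^\circ X\cong Q$ iff $T$ is Taylor and orderable.
\item If $T$ is orderable and has a difference operation, then $F^\circ X\cong Q$.
\item There is an orderable Taylor monad for which $F^\circ S^1\not\cong Q$.
\end{enumerate}
\end{theorem*}

\section{Algebras of a pushforward}\label{sec:alg}

This section sets up the topological algebra used in the rest of the paper. A \demph{continuum} is a nonempty compact connected Hausdorff space, and it is \demph{nondegenerate} if it is not a point. A \demph{Peano continuum} is a metrisable locally connected continuum; these are path-connected and locally path-connected. We regard the Hilbert cube $Q$ as a compact convex subset of $\ell^2$, and by an \demph{absolute retract} we mean a space homeomorphic to a retract of $Q$.

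Fix a monad $T$ on $\FinSet$. The elements of the sets $Tn$ are the $n$-ary operations of an equational theory. We call its models \demph{$T$-algebras}, whether or not they are finite. They form a locally finite variety in which the free algebra on a finite set $Y$ is $TY$, and every locally finite variety arises in this way. Subalgebras always refer to these finitary operations, and are not assumed to be topologically closed.

Write $\hT=i_\#T$. By~\cite[\S\S1--3]{DM}, the set $\hT X$ is the limit of $TY$ over all functions $g\colon X\to Y$ with $Y$ finite, and the legs $\ang g\colon\hT X\to TY$ satisfy
\[
\ang g\cdot\hT f=\ang{gf},\qquad \ang g\cdot\eta_X=\eta^T_Y\cdot g,\qquad \ang g\cdot\mu_X=\mu^T_Y\cdot\ang{\ang g}.
\]
Hence $\hT X$ is a profinite $T$-algebra, and $\hT f$ and $\mu_X$ are continuous homomorphisms. The limit may be taken over the codirected system of surjective $g$, so $\eta X$ generates a dense subalgebra of $\hT X$.

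\subsection{Tolerances}

\begin{definition}
A \demph{tolerance} on a $T$-algebra $A$ is a reflexive and symmetric subalgebra $R\subseteq A^2$. We put $R[a]=\{b\mid(a,b)\in R\}$, and write $R^{(n)}$ for the $n$-fold relational composite of $R$, which is again a tolerance. If $A$ is a compact Hausdorff topological $T$-algebra, a tolerance is \demph{thick} if it is a closed neighbourhood of the diagonal, and $A$ has \demph{small tolerances} if every neighbourhood of the diagonal contains a thick tolerance.
\end{definition}

This is an analogue of Lawson's condition of having small semilattices~\cite{Lawson}. The next proposition is preparatory, and is in the spirit of the equational completions of~\cite{KG}.

\begin{proposition}\label{prop:algebras}
A compact Hausdorff $T$-algebra has small tolerances iff it is a continuous homomorphic image of a profinite $T$-algebra. These algebras and their continuous homomorphisms form the category of $\hT$-algebras.
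\end{proposition}
\begin{proof}
Let $q\colon B\to A$ be a continuous surjective homomorphism with $B$ profinite. For an open congruence $\kappa$ on $B$, the relation $R_\kappa=(q\times q)(\kappa)$ is a closed tolerance. The images of the $\kappa$-classes form a finite closed cover of $A$, so $R_\kappa[a]$ is a neighbourhood of $a$. Therefore $R_\kappa^{(2)}$, which contains every $R_\kappa[a]^2$, is thick. Since $q$ is uniformly continuous, these tolerances are arbitrarily small.

Now let $A$ have small tolerances, and let $f\colon X\to A$ be a function. Let $\Phi$ be the free $T$-algebra on $X$, and let $j\colon\Phi\to\hT X$ and $f'\colon\Phi\to A$ extend $\eta$ and $f$. Given a thick $R$, choose a surjection $g\colon X\to Y$ onto a finite set such that $gx=gx'$ implies $(fx,fx')\in R$, and a section $s$ of $g$. The homomorphisms $f'$ and $(fsg)'$ are $R$-related on generators, hence everywhere, and the second factors through $\ang g\cdot j$. So $f'$ takes any two elements identified by $\ang g\cdot j$ to an $R^{(2)}$-related pair. It follows that $f'$ factors through a uniformly continuous map on the dense subalgebra $j\Phi$. Thus $f$ extends uniquely to a continuous homomorphism $\hT X\to A$. The case $f=1_A$ completes the proof of the first statement.

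We have also shown that the forgetful functor from these algebras to $\Set$ has a left adjoint, and that the induced monad is $\hT$. Suppose that a parallel pair of continuous homomorphisms has a split coequaliser $q\colon B\to C$ in $\Set$. It is preserved by the ultrafilter functor and by finite powers, so $C$ has a unique compact Hausdorff topology and a unique $T$-algebra structure making $q$ a continuous homomorphism. Each $q^n$ is a quotient map, so the operations of $C$ are continuous and $q$ is a coequaliser of topological algebras. Like $B$, the algebra $C$ is an image of a profinite one. Beck's theorem now applies.
\end{proof}

\begin{definition}
An operation $t$ of positive arity is \demph{idempotent} if $t(x,\dots,x)=x$ is an identity. The idempotent operations form a submonad $T^\circ$ of $T$, with $T^\circ\varnothing=\varnothing$, called the \demph{affine part} of $T$. We say that $T$ is \demph{affine} if $T=T^\circ$.
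\end{definition}

\begin{remark}\label{rmk:affine}
Two features of affine monads will be used constantly. First, $R[a]$ is a subalgebra for every tolerance $R$. Second, a connected or path-connected subset $K$ of a topological algebra generates a subalgebra with the same property, because that subalgebra is the union of the sets $t(K^n)$, all of which contain $K$.

For general $T$, it follows that each component of a $\hT$-algebra is a closed $T^\circ$-subalgebra. It inherits small tolerances, and so is a $\hTo$-algebra.
\end{remark}

\subsection{Free algebras on spaces}

\begin{proposition}\label{prop:free}
The forgetful functor from $\hT$-algebras to $\CHaus$ has a left adjoint $F$, and the image of the unit $\eta\colon X\to FX$ generates a dense subalgebra. If $X$ is a continuum, then the component $F^\circ X$ of $FX$ containing $\eta X$ is the free $\hTo$-algebra on $X$.
\end{proposition}
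\begin{proof}
Apply $\hT$ to the underlying set of $X$. Let $\rho$ be the closed subalgebra of $(\hT X)^2$ generated by the pairs $(\lim_{\mathcal U}\eta,\ \eta(\lim\mathcal U))$, where $\mathcal U$ runs over the ultrafilters on $X$. The principal ultrafilters show that $\rho$ is reflexive. Let $\theta$ be the least closed equivalence relation containing $\rho$. A map of the form $e(x)=t(b_1,\dots,x,\dots,b_n)$ preserves $\rho$, so $(e\times e)^{-1}\theta$ is a closed equivalence relation containing $\rho$, and hence $\theta$. Thus $\theta$ is a congruence, and $FX=\hT X/\theta$ is a $\hT$-algebra. A function from $X$ to a $\hT$-algebra is continuous iff its extension to $\hT X$ identifies each generating pair, that is, iff this extension factors through $FX$. This proves the first sentence.

The leg $\hT X\to T1$ at $X\to1$ is a continuous homomorphism sending both members of each generating pair to the identity operation. So $\theta$ is contained in its kernel, and is generated separately on each of its finitely many clopen fibres. The fibre over the identity operation is $\hTo X$. An operation applied to generating pairs gives a pair in this fibre iff it is idempotent, so the restriction of $\rho$ to this fibre is the corresponding relation for $T^\circ$. The free $\hTo$-algebra on $X$ is therefore a clopen subset of $FX$. It is connected by Remark~\ref{rmk:affine}.
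\end{proof}

We write $\bar g\colon FX\to A$ for the continuous homomorphism extending a continuous map $g\colon X\to A$. If $A=FX$ and $R$ is a closed tolerance, then
\begin{equation}\label{eq:close}
(\eta x,gx)\in R\text{ for all }x\in X\quad\Longrightarrow\quad(a,\bar ga)\in R\text{ for all }a\in FX,
\end{equation}
since the elements $a$ with $(a,\bar ga)\in R$ form a closed subalgebra.

Let $D\subseteq FX$ be the subalgebra generated by $\eta X$. For the powerset monad it consists of the finite subsets of $X$. The construction of $FX$ gives little direct information on when two elements of $D$ are close, and the second part of the next lemma supplies it.

\begin{lemma}\label{lem:peano}
Let $X$ be a Peano continuum.
\begin{enumerate}[(i)]
\item\label{peano:lc} $FX$ is metrisable and locally connected.
\item\label{peano:paths} Let $T$ be affine, and fix a metric $d$ on $FX$. For each $\eps>0$ there is $\delta>0$ such that any two points of $D$ at distance less than $\delta$ are joined by a path in $D$ of diameter less than $\eps$.
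\end{enumerate}
\end{lemma}
\begin{proof}
Cover $X$ by path-connected sets $K_1,\dots,K_n$, with chosen points $k_j\in K_j$. For $t\in Tn$, put $z_t=t(\eta k_1,\dots,\eta k_n)$ and
\[
Z_t=\{s(\eta y_1,\dots,\eta y_r)\mid s\in Tr,\ j\colon r\to n,\ Tj(s)=t,\ y_l\in K_{j(l)}\}.
\]
These finitely many sets cover $D$. Moving each $y_l$ to $k_{j(l)}$ inside $K_{j(l)}$ gives a path in $Z_t$ ending at $z_t$, so $Z_t$ is path-connected. Given a thick $R$, we have $(\eta K_j)^2\subseteq R$ for all $j$ as soon as the cover has small enough mesh, and then $Z_t\subseteq R[z_t]$.

Apply this to a sequence of covers of $X$ with mesh tending to $0$. The closures of the $Z_t$ form a sequence of arbitrarily fine finite covers of $FX$ by continua. For each $a\in FX$, the unions of the members containing $a$ in each of these covers form a base of connected neighbourhoods of $a$. Only countably many sets arise in this way, so $FX$ is also second countable. This proves~\ref{peano:lc}.

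For~\ref{peano:paths}, note that $D$ is path-connected by Remark~\ref{rmk:affine}. Let $d'(a,b)$ be the infimum of the diameters of the paths from $a$ to $b$ in $D$. This is a metric with $d'\geq d$ (the Mazurkiewicz metric), and the sets $Z_t$ show that it is totally bounded. For a thick tolerance $R$ on $FX$, let $R'$ consist of the pairs of endpoints of paths $\gamma$ in $D$ with $\gamma([0,1])^2\subseteq R$. Applying operations to paths pointwise shows that $R'$ is a tolerance on $D$, and the relations $R'$ form a base for the uniformity of $d'$.

The operations are therefore uniformly continuous for $d'$, and extend to the compact completion $A'$ of $(D,d')$. The closures of the $R'$ are arbitrarily small thick tolerances on $A'$, which makes $A'$ a $\hT$-algebra. As $X$ is locally path-connected, $\eta\colon X\to A'$ is continuous. Its extension $FX\to A'$ is uniformly continuous and restricts to the identity on $D$, which is what~\ref{peano:paths} asserts.
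\end{proof}

\section{Absolute retracts}\label{sec:AR}

Here we prove the dichotomy for components of $\hT$-algebras. We first determine their shape by approximating them with finite complexes, and then use this information on all closed subalgebras at once to build a retraction.

\begin{definition}
The monad $T$ is \demph{Taylor} if there is no monad map $T^\circ\to1$. A \demph{Taylor operation} is an idempotent operation $t$ which satisfies, for each place $j$, an identity $t(u_1,\dots,u_n)=t(v_1,\dots,v_n)$ with all $u_l,v_l\in\{x,y\}$, $u_j=x$ and $v_j=y$.
\end{definition}

A monad map $T^\circ\to1$ is an interpretation of the idempotent operations as projections. By Taylor's theorem~\cite[\S5]{Taylor} (see also~\cite[Ch.~9]{HM}), no such interpretation exists iff $T$ has a Taylor operation.

\subsection{Shape}

A \demph{polymorphism} of a simplicial complex $N$ is an operation $s$ on its vertices such that $s(\sigma_1\times\dots\times\sigma_k)$ is a simplex whenever all the $\sigma_j$ are. The next lemma is due to Meyer~\cite{Meyer}, and for posets to Larose and Z\'adori~\cite{LZ}. For completeness, we include a proof modelled on the argument for posets.

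\begin{lemma}[Larose--Z\'adori, Meyer]\label{lem:finite}
A finite connected simplicial complex with a polymorphism that is a Taylor operation is contractible.
\end{lemma}
\begin{proof}
Let $N$, with Taylor polymorphism $t$, be a counterexample with the fewest vertices. A simplicial map $e\colon N\to N$ has an idempotent power $r$, and $rN$ is a connected complex with Taylor polymorphism $rt$. So if $e$ is not bijective, some power of $e$ factors through a contractible subcomplex. In particular, such an $e$ is not homotopic to the identity.

Recall that $e$ and $e'$ are contiguous if $e\sigma\cup e'\sigma$ is a simplex for every simplex $\sigma$. We claim that $e=e'$ if, in addition, $e$ is bijective. As $e$ is an automorphism, we may take it to be the identity. If $e'v\neq v$, then the map sending $v$ to $e'v$ and fixing the other vertices is simplicial, contiguous to the identity and not bijective, which is impossible.

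Fix a vertex $a$. For an idempotent $k$-ary polymorphism $s$, let $s_j(x)=s(a,\dots,x,\dots,a)$, with $x$ in place $j$. If $s_j$ is bijective, then $s$ is the $j$th projection. Indeed, moving one of the other arguments along an edge gives a contiguous map, so by the claim and connectedness $s$ does not depend on those arguments.

By Whitehead's theorem, some $G=\pi_m(|N|,a)$ is nontrivial. The polymorphism $s$ extends multilinearly to a map $|N|^k\to|N|$. Since $\sigma\subseteq s(\sigma^k)$, its restriction to the diagonal is linearly homotopic to the identity, relative to $a$. So the endomorphisms $\alpha_j$ of $G$ induced by the $s_j$ satisfy
\begin{equation}\label{eq:alpha}
g=\alpha_1(g)\cdots\alpha_k(g)\qquad(g\in G).
\end{equation}
Let $k=2$. Then $\alpha_2(g)=\alpha_1(g)^{-1}g$, so $\alpha_1\alpha_2=\alpha_2\alpha_1$, and iterating~\eqref{eq:alpha} shows that $\alpha_1$ and $\alpha_2$ cannot both have a trivial power. Hence $s_1$ or $s_2$ is bijective. Thus every binary idempotent polymorphism is a projection.

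Finally take $s=t$. By~\eqref{eq:alpha}, some $t_j$ is not constant. The binary polymorphism $t(y,\dots,x,\dots,y)$, with $x$ in place $j$, must then be the projection onto $x$. So $t_j$ is bijective and $t$ is the $j$th projection, contradicting its $j$th identity.
\end{proof}

A continuum has \demph{trivial shape} if every map from it to a compact polyhedron is null-homotopic. For $C\subseteq Q$, this holds iff every open neighbourhood $U$ of $C$ contains an open neighbourhood $V$ of $C$ such that $V\hookrightarrow U$ is null-homotopic; see~\cite{MS}.

\begin{proposition}\label{prop:shape}
If $T$ is Taylor, then every nonempty connected $\hT$-algebra $A$ has trivial shape.
\end{proposition}
\begin{proof}
Compact polyhedra are retracts of open subsets of Euclidean spaces, so consider a map $f\colon A\to U$ with $U\subseteq\R^r$ open. Choose $\eps>0$ such that $U$ contains the $\eps$-neighbourhood of $fA$. Write $A$ as the image of a profinite algebra $B$. For an open congruence $\kappa$ on $B$ and $v\in B/\kappa$, let $A_v\subseteq A$ be the image of the class $v$. We choose $\kappa$ so that $\diam f(A_v)<\eps$ for all $v$.

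Let $N$ be the nerve of the indexed closed cover $(A_v)$, which is connected because $A$ is. Every operation $t$ of $B/\kappa$ is a polymorphism of $N$: if $a_j\in\bigcap_{v\in\sigma_j}A_v$ for each $j$, then $t(a_1,\dots,a_n)$ lies in $A_{t(v_1,\dots,v_n)}$ for all choices of $v_j\in\sigma_j$. By Lemma~\ref{lem:finite}, $|N|$ is contractible.

Enlarge the $A_v$ to open sets $O_v$ with the same nerve and with $\diam f(O_v)<\eps$. A subordinate partition of unity defines $\pi\colon A\to|N|$. Let $g\colon|N|\to\R^r$ be linear on simplices, with $g(v)\in f(A_v)$. If $a\in\bigcap_{v\in\sigma}O_v$, then $g$ maps $\sigma$ into the open $\eps$-ball about $f(a)$. So $g$ lands in $U$, and $f$ is linearly homotopic in $U$ to the null-homotopic map $g\pi$.
\end{proof}

\subsection{From shape to retractions}

The following criterion is purely topological. Its proof combines a nerve construction in the style of Lefschetz and Dugundji~\cite{Dug} with successive approximation as in Michael's selection theorems~\cite{Michael}.

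\begin{lemma}\label{lem:AR}
Let $A$ be a Peano continuum. Suppose that each subcontinuum $K$ is assigned a subcontinuum $[K]\supseteq K$ of trivial shape, that $K\subseteq K'$ implies $[K]\subseteq[K']$, and that $\diam[K]\to0$ as $\diam K\to0$. Then $A$ is an absolute retract.
\end{lemma}
\begin{proof}
Embed $A$ in $Q$, with metric $d$. As $A$ is uniformly locally connected, we can choose continua $J(a,b)\subseteq A$ containing $a$ and $b$, with $J(a,a)=\{a\}$ and $\diam J(a,b)\to0$ as $d(a,b)\to0$. For a nonempty finite $S\subseteq A$, put $C(S)=[\,\bigcup_{a,b\in S}J(a,b)]$. This is monotone in $S$, and its diameter tends to $0$ with that of $S$, regardless of the cardinality of $S$. So there is a homeomorphism $\omega$ of $[0,\infty)$ such that
\[
\diam C(S)+3s\leq\omega(s)\qquad\text{whenever }\diam S\leq4s.
\]

Let $P=Q\setminus A$. We claim that for all continuous $f\colon P\to Q$ and $\delta\colon P\to(0,\infty)$ there is a continuous $g\colon P\to Q$ with
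\begin{equation}\label{eq:step}
d(gp,A)\leq\delta(p)\qquad\text{and}\qquad d(gp,fp)\leq\omega\bigl(d(fp,A)+\delta(p)\bigr).
\end{equation}
Choose a locally finite cover of the locally compact space $P$ by nonempty relatively compact open sets $W$, such that $d(fp,fp')<\delta(p)$ whenever $p$ and $p'$ lie in a common member. Its nerve $N$ is a locally finite complex. For each $W$, pick $p_W\in W$ and a point $a_W\in A$ nearest to $fp_W$. For a simplex $\sigma$, let $C_\sigma=C(\{a_W\mid W\in\sigma\})$, and let $\delta_\sigma>0$ be the infimum of $\delta$ on $\bigcap\sigma$.

We choose open neighbourhoods $V_\sigma\subseteq U_\sigma$ of $C_\sigma$ in $Q$ with three properties: $U_\sigma$ lies within distance $\delta_\sigma$ of $C_\sigma$; $U_\sigma\subseteq V_\tau$ for all $\tau\supsetneq\sigma$; and $V_\sigma\hookrightarrow U_\sigma$ is null-homotopic. This can be done by recursion on the finite number of simplices containing $\sigma$, since $C_\sigma\subseteq C_\tau$ and $C_\sigma$ has trivial shape. Now define $\varphi\colon|N|\to Q$ one skeleton at a time, starting with $\varphi(W)=a_W$, so that $\varphi(\sigma)\subseteq U_\sigma$. The extension over $\sigma$ exists because its boundary has been mapped into $V_\sigma$.

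Let $g=\varphi\pi$, where $\pi\colon P\to|N|$ comes from a subordinate partition of unity. Given $p$, let $\sigma=\{W\mid p\in W\}$ and $s=d(fp,A)+\delta(p)$. Then $d(gp,C_\sigma)\leq\delta(p)$. For $W\in\sigma$ we have $d(a_W,fp)\leq d(fp,A)+2\delta(p)\leq2s$. Hence $d(gp,fp)\leq\diam C_\sigma+3s\leq\omega(s)$, proving~\eqref{eq:step}.

Put $\delta_0(p)=d(p,A)$, and $\delta_k=\frac12\omega^{-1}(2^{-k}\delta_0)$ for $k\geq1$. These functions decrease to $0$. Let $f_0\colon P\to Q$ be the inclusion, and obtain $f_{k+1}$ from $f_k$ by applying the claim with $\delta=\delta_{k+1}$. Then $d(f_kp,A)\leq\delta_k(p)$ and $d(f_{k+1}p,f_kp)\leq\omega(2\delta_k(p))$, and for $k\geq1$ the last bound equals $2^{-k}\delta_0(p)$. So the $f_k$ converge uniformly to a map $r\colon P\to A$ with
\[
d(rp,p)\leq\omega(2d(p,A))+d(p,A).
\]
By this estimate, extending $r$ by the identity on $A$ gives a continuous retraction $Q\to A$.
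\end{proof}

\begin{theorem}\label{thm:AR}
For a monad $T$ on $\FinSet$, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{AR:taylor} $T$ is Taylor;
\item\label{AR:shape} every component of every $\hT$-algebra has trivial shape;
\item\label{AR:all} every component of a $\hT$-algebra that is a Peano continuum is an absolute retract;
\item\label{AR:free} for every Peano continuum $X$, the space $FX$ is a finite disjoint union of absolute retracts;
\item\label{AR:circle} $\eta\colon S^1\to FS^1$ is null-homotopic.
\end{enumerate}
If they fail, then $\eta\colon X\to F^\circ X$ has a continuous retraction for every continuum $X$.
\end{theorem}
\begin{proof}
Assume~\ref{AR:taylor}. Components are $\hTo$-algebras, so Proposition~\ref{prop:shape} applied to $T^\circ$ gives~\ref{AR:shape}. Let $A$ be a component that is a Peano continuum. For a subcontinuum $K$, let $[K]$ be the closed $T^\circ$-subalgebra that it generates. This is a connected $\hTo$-algebra, so it has trivial shape. If $R$ is thick and $K$ is small enough, then $K\subseteq R[a]$ for $a\in K$, and so $[K]\subseteq R[a]$ by Remark~\ref{rmk:affine}. Lemma~\ref{lem:AR} gives~\ref{AR:all}. Next, \ref{AR:all} implies~\ref{AR:free} by Lemma~\ref{lem:peano}\ref{peano:lc}, and \ref{AR:free} implies~\ref{AR:circle} because absolute retracts are contractible.

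If~\ref{AR:taylor} fails, then any continuum $X$ becomes a $\hTo$-algebra whose operations are projections. By Proposition~\ref{prop:free}, the identity of $X$ extends to a retraction $F^\circ X\to X$. Taking $X=S^1$ shows that~\ref{AR:shape} and~\ref{AR:circle} fail.
\end{proof}

\begin{remark}
These conditions can be tested on sets with at most four elements, since Kearnes, Markovi\'c and McKenzie~\cite{KMM} showed that a locally finite variety with a Taylor operation has a quaternary one.

They also have a computational meaning. Let $\mathbb B$ be a finite structure with finitely many relations, including all singletons, and let $Tn$ be the set of homomorphisms $\mathbb B^n\to\mathbb B$. By the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, the constraint satisfaction problem of $\mathbb B$ is solvable in polynomial time if $T$ is Taylor, and is NP-complete otherwise. Theorem~\ref{thm:AR} says that the first case is precisely the one in which $FS^1$ is contractible.
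\end{remark}

\section{Free algebras on Peano continua}\label{sec:Q}

We now pass from the homotopy type of $F^\circ X$ to its homeomorphism type. By Proposition~\ref{prop:free}, this space depends only on $T^\circ$, as will all our hypotheses, so in proofs we may assume that $T$ is affine and $F^\circ X=FX$. Hilbert cubes will be recognised by the following result~\cite{Tor}; see also~\cite[\S7.8]{vM89}.

\begin{theorem}[Toru\'nczyk]\label{thm:tor}
An absolute retract $A$ is homeomorphic to $Q$ iff, for every $k$, any two maps $[0,1]^k\to A$ can be uniformly approximated by two maps with disjoint images.
\end{theorem}

\subsection{A trichotomy}

Let $L$ be the monad on $\FinSet$ for distributive lattices without constants, so that $Ln$ is the set of nonconstant monotone functions $\{0,1\}^n\to\{0,1\}$.

\begin{definition}
The monad $T$ is \demph{orderable} if there is a monad map $h\colon T^\circ\to L$.
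\end{definition}

Composing with the unit $1\to L$ shows that a monad which is not Taylor is orderable. Lattice operations on $[0,1]$ are nonexpansive for the maximum metric, so a choice of $h$ makes $[0,1]$ a $\hTo$-algebra.

By a theorem of Valeriote and Willard~\cite{VW}, which in the locally finite case goes back to~\cite[Ch.~9]{HM}, $T$ fails to be orderable iff its variety is congruence $n$-permutable for some $n$. By Hagemann and Mitschke~\cite{HaM}, this means that there are ternary operations $p_1,\dots,p_r$ satisfying
\begin{equation}\label{eq:HM}
x=p_1(x,y,y),\qquad p_j(x,x,y)=p_{j+1}(x,y,y),\qquad p_r(x,x,y)=y.
\end{equation}
We record the standard effect of these identities on tolerances.

\begin{lemma}\label{lem:HM}
A nonempty connected $\hT$-algebra $A$ in which~\eqref{eq:HM} holds is a point.
\end{lemma}
\begin{proof}
Let $R$ be thick, and let $a_0,\dots,a_{r+1}$ be a sequence whose consecutive terms are $R$-related. Put $b_0=a_0$ and $b_j=p_j(a_j,a_j,a_{j+1})$. Then $b_{j-1}=p_j(a_{j-1},a_j,a_j)$ is $R$-related to $b_j$, and $b_r=a_{r+1}$. So $R^{(r+1)}=R^{(r)}$ is an equivalence relation with open classes, and must be $A^2$. Since $r$ is fixed and $R$ is arbitrarily small, $A$ is a point.
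\end{proof}

Say that a compact metric space has \demph{disjoint approximations} if its identity can be uniformly approximated by two self-maps with disjoint images. Examples are $Y\times Q$ for any compact metric $Y$, and the Menger curve~\cite{Bestvina}.

\begin{theorem}\label{thm:tri}
Let $T$ be a monad on $\FinSet$, and $X$ a nondegenerate Peano continuum. Exactly one of the following holds:
\begin{enumerate}[(i)]
\item $T$ is not Taylor, and $X$ is a retract of $F^\circ X$;
\item $T$ is not orderable, and $F^\circ X$ is a point;
\item\label{tri:main} $T$ is Taylor and orderable, and $F^\circ X$ is a nondegenerate absolute retract.
\end{enumerate}
In case~\ref{tri:main}, if $X$ has disjoint approximations then $F^\circ X\cong Q$. In particular, when $X$ is the Menger curve, $F^\circ X\cong Q$ iff $T$ is Taylor and orderable.
\end{theorem}
\begin{proof}
Assume that $T$ is affine. The first two cases follow from Theorem~\ref{thm:AR} and Lemma~\ref{lem:HM}. In the third, $FX$ is an absolute retract by Theorem~\ref{thm:AR}, and it is nondegenerate because a nonconstant map $X\to[0,1]$ extends to it.

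Let $f_0,f_1\colon X\to X$ be close to the identity and have disjoint images. By~\eqref{eq:close}, $Ff_0$ and $Ff_1$ are close to the identity of $FX$. Choose a continuous $u\colon X\to[0,1]$ with $uf_0=0$ and $uf_1=1$. Constant maps are homomorphisms, so $\bar u\cdot Ff_0=0$ and $\bar u\cdot Ff_1=1$. Hence $Ff_0$ and $Ff_1$ have disjoint images, and Theorem~\ref{thm:tor} applies. For the last statement, note that the Menger curve is not contractible, and so is not a retract of $Q$.
\end{proof}

\subsection{Difference operations}

For a general $X$, such as an interval or a circle, the room needed to separate two cubes has to come from the monad. Recall that an algebra is \demph{abelian} if $t(a,\bar c)=t(a,\bar d)$ implies $t(b,\bar c)=t(b,\bar d)$, for all operations $t$, elements $a,b$ and tuples $\bar c,\bar d$.

\begin{definition}\label{def:diff}
A \demph{difference operation} for $T$ is an element $p\in T3$ such that $p(x,x,y)=y$ is an identity, and $p(x,y,y)=x$ holds in every abelian $T^\circ$-algebra.
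\end{definition}

Any difference term, in the sense of~\cite{Kearnes}, for the variety of $T^\circ$-algebras is a difference operation. Congruence modularity and congruence meet-semidistributivity pass from $T$ to $T^\circ$, being characterised by identities in idempotent operations. In the first case a difference term exists~\cite[Ch.~5]{FM}. In the second, abelian algebras have at most one element~\cite{KS}, and $p(x,y,z)=z$ will do. A monad with a difference operation is Taylor, since a two-element set with projections as operations is abelian and no projection satisfies both equations.

Although such a variety may contain many abelian algebras, the next lemma implies that the variety generated by a connected $\hTo$-algebra contains no nontrivial one. Given $p$, put $e_0(x,y)=x$ and $e_{k+1}(x,y)=p(e_k(x,y),y,y)$.

\begin{lemma}\label{lem:iterate}
Let $p\in T3$ satisfy $p(x,x,y)=y$. There is $k\geq1$ such that every connected $\hT$-algebra $A$ satisfies $e_k(x,y)=y$.
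\end{lemma}
\begin{proof}
We have $e_{k+l}(x,y)=e_k(e_l(x,y),y)$, and $T2$ is finite, so $e_{2k}=e_k$ for some $k\geq1$. The operation $q(x,y,z)=p(e_{k-1}(x,y),y,z)$ satisfies $q(x,x,z)=z$ and $q(x,y,y)=e_k(x,y)$. Let $a,b\in A$ and $a'=e_k(a,b)$, so that $q(a',b,b)=a'$. If $S$ is any tolerance and $(a',c),(c,b)\in S$, then
\[
(a',b)=\bigl(q(a',b,b),\,q(c,c,b)\bigr)\in S.
\]
Thus $(a',b)\in S^{(2)}$ implies $(a',b)\in S$. For a thick $R$, connectedness gives $(a',b)\in R^{(2^j)}$ for some $j$, and $j$ applications of this implication give $(a',b)\in R$. Hence $a'=b$.
\end{proof}

This already removes the hypothesis of local connectedness from Theorem~\ref{thm:AR} in the modular case.

\begin{corollary}
If the variety of $T$-algebras is congruence modular, then every metrisable component of a $\hT$-algebra is an absolute retract.
\end{corollary}
\begin{proof}
By Gumm's theorem~\cite{Gumm}, there are ternary operations $d_0,\dots,d_n,p$ satisfying
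\[
d_0(x,y,z)=x,\quad d_j(x,y,x)=x,\quad d_n(x,y,y)=p(x,y,y),\quad p(x,x,y)=y,
\]
such that $d_j(x,y,z)$ and $d_{j+1}(x,y,z)$ agree either whenever $y=x$ or whenever $y=z$. Let $A$ be a component, viewed as a $\hTo$-algebra, with a thick tolerance $R$ and points $b\in R[a]$. The connected sets $d_j(b,A,a)$ lie in $R[a]$, and consecutive ones meet. So $b$ and $e_1(b,a)$ lie in the same component of $R[a]$. By iteration and Lemma~\ref{lem:iterate}, so do $b$ and $a$. Thus each $R[a]$ is connected, $A$ is locally connected, and Theorem~\ref{thm:AR} applies.
\end{proof}

The next proof uses Taylor's observation~\cite{Taylor} that the homotopy groups of an idempotent topological algebra are algebras satisfying the same identities.

\begin{lemma}\label{lem:fill}
Let $T$ be affine with a difference operation, $A$ a connected $\hT$-algebra, and $N$ a finite simplicial complex. Every map $\varphi$ from the $1$-skeleton of $N$ to $A$ extends to $|N|$ in such a way that each simplex $\sigma$ is mapped into the subalgebra $B_\sigma$ generated by the image of the $1$-skeleton of $\sigma$.
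\end{lemma}
\begin{proof}
The subalgebras $B_\sigma$ are path-connected and increase with $\sigma$. By induction on skeleta, it is enough to show that every $G=\pi_m(B_\sigma,b)$ with $m\geq1$ is trivial.

By idempotence, the based maps $S^m\to B_\sigma$ form a subalgebra of a power of $A$, and based homotopy is a congruence on it. So $G$ is a $T$-algebra satisfying the identity $e_k(x,y)=y$ of Lemma~\ref{lem:iterate}. Each operation $t$ acts as a group homomorphism $G^n\to G$, so that $t(a,\bar c)=t(a,\bar1)\,t(1,\bar c)$. This makes $G$ an abelian algebra, which therefore also satisfies $e_k(x,y)=x$. Hence $G$ is trivial.
\end{proof}

\subsection{The Hilbert cube theorem}

For hyperspaces, one separates two cubes by pushing the first into the finite sets and the second away from them; see~\cite{CN} and~\cite[\S8.4]{vM89}. We follow the same plan, with $D$ in the role of the finite sets. A monad map to $L$ provides a substitute for cardinality.

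\begin{theorem}\label{thm:Q}
Let $T$ be an orderable monad on $\FinSet$ with a difference operation. Then $F^\circ X$ is homeomorphic to the Hilbert cube for every nondegenerate Peano continuum $X$.
\end{theorem}
\begin{proof}
Assume that $T$ is affine, and put $A=FX$. This is an absolute retract by Theorem~\ref{thm:AR}. The dense subalgebra $D$ is the union of the compact sets
\[
D_n=\{t(\eta x_1,\dots,\eta x_n)\mid t\in Tn,\ x_j\in X\}.
\]
Fix $k$, and let $\mathcal M$ be the complete metric space of maps $[0,1]^k\to A$. We will show that the maps into $D$ and the maps into $A\setminus D$ are both dense in $\mathcal M$. The result then follows from Theorem~\ref{thm:tor}.

\medskip\noindent\emph{Step 1: maps into $D$ are dense.}
Let $f\in\mathcal M$ and let $R$ be thick. Choose $\eps>0$ such that points at distance less than $2\eps$ are $R$-related, and take $\delta<\eps$ as in Lemma~\ref{lem:peano}\ref{peano:paths}. Triangulate the cube so that $\diam f(\sigma)<\delta/3$ for every simplex $\sigma$. Send each vertex $v$ to a point $\varphi(v)\in D$ within $\delta/3$ of $f(v)$, and each edge to a path in $D$ of diameter less than $\eps$. Extend $\varphi$ by Lemma~\ref{lem:fill}. For $z\in\sigma$, the $1$-skeleton of $\sigma$ is mapped into the subalgebra $D\cap R[f(z)]$, so $\varphi(z)$ lies in this subalgebra too.

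\medskip\noindent\emph{Step 2: a subalgebra disjoint from $D_n$.}
Let $h\colon T\to L$ be a monad map. We first arrange that some $h(w)$ vanishes on all inputs with at most one $1$. Since $T$ is Taylor, the image of $h$ contains a function $c$ that is not a projection. If $c$ vanishes on all unit vectors, we are done. Otherwise $c\geq x_j$ for some $j$. As $c\neq x_j$, it takes the value $1$ on the input whose only $0$ is in place $j$, so identifying all its other variables gives $x\vee y$. Composing $h$ with the automorphism of $L$ exchanging $\wedge$ and $\vee$ turns this into $x\wedge y$, as required.

If $h(w')$ vanishes on inputs with fewer than $r$ ones, then substituting copies of $w'$ with disjoint variables into $w$ gives an operation with the same property for $2r$. Given $n$, we may thus fix an operation $W$, of some arity $M$, such that $h(W)$ vanishes on all inputs with at most $n+1$ ones.

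For a finite set $S\subseteq X$, define a homomorphism $\chi_S\colon D\to\{0,1\}$ by
\[
\chi_S\bigl(t(\eta x_1,\dots,\eta x_r)\bigr)=h(t)\bigl(1_S(x_1),\dots,1_S(x_r)\bigr).
\]
This is well defined. Indeed, given two expressions for $a\in D$, choose a continuous $u\colon X\to[0,1]$ agreeing with $1_S$ at the finitely many points involved; both right-hand sides equal $\bar u(a)$. Put
\[
E_n=\{a\in D\mid\chi_S(a)=0\text{ whenever }|S|\leq n\}.
\]
This is a subalgebra, and taking $S=\{x_1,\dots,x_n\}$ shows that it is disjoint from $D_n$. By the choice of $W$,
\begin{equation}\label{eq:large}
W(\eta y_1,\dots,\eta y_M)\in E_n\quad\text{if some $M-1$ of the $y_j$ are pairwise distinct,}
\end{equation}
because a set of size at most $n$ then contains $y_j$ for at most $n+1$ indices $j$.

\medskip\noindent\emph{Step 3: pushing $D$ into $E_n$.}
Let $R$ be thick. Cover $X$ by finitely many nonempty path-connected open sets $O_v$ with $(\eta O_v)^2\subseteq R$. Let $N$ be the nerve, and let $\pi\colon X\to|N|$ come from a subordinate partition of unity. Each $O_v$ is infinite, so we can choose $y_{v,1},\dots,y_{v,M}\in O_v$ with all the points $y_{v,j}$, for all $v$ and $j$, distinct. Put $\varphi(v)=W(\eta y_{v,1},\dots,\eta y_{v,M})$. Define $\varphi$ on an edge $vv'$ by moving $y_{v,j}$ to $y_{v',j}$ along a path in $O_v\cup O_{v'}$, for one $j$ at a time. By~\eqref{eq:large}, the resulting path lies in $E_n$.

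Extend $\varphi$ to $|N|$ by Lemma~\ref{lem:fill}, and let $g=\varphi\pi$. For $x\in X$, the $1$-skeleton of the simplex $\{v\mid x\in O_v\}$ is mapped into the subalgebra $E_n\cap R[\eta x]$, so $g(x)$ lies in this subalgebra. Hence the endomorphism $\bar g$ of $A$ maps $D$ into $E_n$, and it is $R$-close to the identity by~\eqref{eq:close}.

\medskip
Composing the maps of Step~1 with those of Step~3 shows that the maps missing $D_n$ are dense in $\mathcal M$. They form an open set, as $D_n$ is compact. By the Baire category theorem, the maps missing $D$ are dense.
\end{proof}

\begin{examples}
\begin{enumerate}[(i)]
\item[]
\item The algebras of the pushforward of the powerset monad are the continuous lattices~\cite[\S3]{DM}, and the free one on a compact Hausdorff space is its Vietoris hyperspace~\cite{Wyler}. So Theorem~\ref{thm:Q} specialises to the Curtis--Schori--West theorem.
\item For distributive lattices and median algebras, the neighbourhoods $R[a]$ are sublattices and convex sets, respectively. The $\hT$-algebras are thus the closed subalgebras of powers of $[0,1]$ (see~\cite{GHK,vdV}), which are the algebras of the inclusion hyperspace monad~\cite{Radul90} and of the superextension monad~\cite{Zar}. We recover the theorems of Moiseev and van Mill for Peano continua.
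\item Every nontrivial locally finite variety of lattices, such as the one generated by the pentagon or by a finite projective geometry, is congruence distributive and contains the two-element lattice. So its free $\hT$-algebra on a nondegenerate Peano continuum is a Hilbert cube, and all its metrisable connected $\hT$-algebras are absolute retracts or empty.
\item A finite tournament with at least two vertices, such as rock--paper--scissors, has an idempotent commutative product returning the winner, which satisfies $x(xy)=xy$. In an abelian algebra with these identities, $x\cdot y=x\cdot xy$ implies $y\cdot y=y\cdot xy$. So $y=xy$, and by symmetry $x=y$. Hence $p(x,y,z)=z$ is a difference operation for the variety generated by the tournament. Any two vertices form a semilattice, so the monad is orderable, and Theorem~\ref{thm:Q} applies.
\end{enumerate}
\end{examples}

\subsection{A Taylor monad with a singular free algebra}

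We end by showing that the difference operation in Theorem~\ref{thm:Q} cannot be replaced by a Taylor operation.

\begin{proposition}\label{prop:counter}
Let $T$ be the monad of the variety generated by $\{-1,0,1\}$ with the operation $m(x,y,z)=xyz$. Then $T$ is affine, Taylor and orderable, but $FS^1$ is not homeomorphic to $Q$.
\end{proposition}
\begin{proof}
The operation $m$ is idempotent and symmetric, hence a Taylor operation. Restriction to the subalgebra $\{0,1\}$ gives a monad map to $L$.

Extend $m$ to $[-1,1]$ by $m(x,y,z)=\operatorname{sgn}(xyz)\min(|x|,|y|,|z|)$. This is a $T$-algebra, being a quotient of the product of $\{\pm1\}$ with $[0,1]$ under the minimum. The operation is nonexpansive for the maximum metric. This is clear unless the two values being compared have opposite signs. In that case some pair of corresponding arguments $x,x'$ have opposite signs, and the values differ by at most $|x|+|x'|=|x-x'|$.

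The compact space $\Lambda$ of $4\pi$-periodic $1$-Lipschitz functions $\R\to[-1,1]$, with the uniform metric and the pointwise operation, is therefore a $\hT$-algebra. So is its quotient $\Lambda/{\pm}$ by the closed congruence identifying $f$ with $-f$. Let $S^1=\R/2\pi\mathbb Z$ and $A=FS^1$, and let $\psi\colon A\to\Lambda/{\pm}$ extend the map sending $x$ to the class of $z\mapsto\sin((x-z)/2)$. If $t$ is a term in $m$ in which each of its $n$ variables occurs, then
\begin{equation}\label{eq:sine}
\bigl|\psi\bigl(t(\eta x_1,\dots,\eta x_n)\bigr)(z)\bigr|=\min_j\bigl|\sin((x_j-z)/2)\bigr|.
\end{equation}
This function is uniformly small iff every point of the circle is near some $x_j$. In particular, by compactness, the closed subalgebra $Z=\psi^{-1}(0)$ is nonempty.

We claim that $m(a,b,b)=a$ for $a\in Z$ and $b\in A$. Approximate $b$ by $s(\eta y_1,\dots,\eta y_r)$, and approximate $a$ by $a'=t(\eta x_1,\dots,\eta x_n)$ with $t$ as above. By~\eqref{eq:sine}, if $a'$ is close enough to $a$, then replacing each $y_l$ by a nearest $x_j$ gives an element $b'$ that is still close to $b$. Now $m(a',b',b')=a'$ is an instance of an identity of $\{-1,0,1\}$: if $t$ is nonzero, then so are all its variables, and any term in them has square $1$. The claim follows by continuity.

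Fix $a\in Z$. The map $b\mapsto m(b,a,a)$ sends $A$ into $Z$, and by the claim it fixes $Z$ pointwise. So $Z$ is connected. The claim also shows that $Z$ satisfies~\eqref{eq:HM} with the single operation $m$, and Lemma~\ref{lem:HM} implies that $Z$ is a point.

The loop $\eta$ lies in $A\setminus Z$. Its image under $\psi$ lifts, along the double cover $\Lambda\setminus\{0\}\to(\Lambda\setminus\{0\})/{\pm}$, to a path from a function to its negative. So $A\setminus Z$ is not simply connected. In contrast, the complement of any point of $Q$ is contractible, since $Q$ is homogeneous and the complement of an extreme point is convex.
\end{proof}

\begin{remark}
Theorem~\ref{thm:AR} is an exact characterisation, and so is Theorem~\ref{thm:tri} for the Menger curve. We have not determined exactly which monads satisfy $F^\circ X\cong Q$ for all nondegenerate Peano continua $X$. Theorems~\ref{thm:tri} and~\ref{thm:Q} and Proposition~\ref{prop:counter} show that this class contains the orderable monads with a difference operation, and is strictly contained in the class of orderable Taylor monads.
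\end{remark}

\end{document}
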